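# A direct proof of Künzer's comparison theorem for Grothendieck spectral sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Künzer proved that the Grothendieck spectral sequence of a bifunctor followed by a functor does not depend on which variable is resolved. His theorem covers the whole proper spectral sequence in the sense of Deligne and Verdier, which contains more than the pages $E_r$ with $r\ge2$. We prove it by writing down an inverse of the comparison map, up to homotopies that shift the filtration by one step. Such homotopies act trivially on every proper term, directly from the definition.

## 1. Introduction

Let $F:\mathcal A\times\mathcal A'\to\mathcal B$ and $G:\mathcal B\to\mathcal C$ be functors between abelian categories. The main theorem of Künzer [K, §5.1] gives, under hypotheses recalled in §2, an isomorphism of proper Grothendieck spectral sequences
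$$\dot E^{\rm Gr}_{F(X,-),G}(X')\cong\dot E^{\rm Gr}_{F(-,X'),G}(X).$$
Resolving both variables reduces this to one assertion: *a morphism of Cartan–Eilenberg resolutions over a quasi-isomorphism induces, after applying $G$, an isomorphism of proper spectral sequences.* We keep this reduction, which is Künzer's. All the work lies in the assertion.

### Previous proofs

**Factorization.** Künzer factors the morphism into a rowwise homotopy equivalence and a homotopy equivalence of double complexes. This uses an exact structure on the category of complexes, a relative horseshoe lemma, and an equivalence of homotopy categories [K, §§2.2–2.5]. He then proves a separate invariance result for each factor [K, §§1.1.7, 3.7].

**Comparison of $E_2$-terms.** The standard alternative is to compute $E_2$ and induct on the pages [W, 5.2.4, 5.2.12]. This is short, but it treats only the classical pages and the abutment. The criterion of [K, §3.6] extends it to all proper terms, and gives the shortest earlier route to the full theorem that I know. The proof of that criterion has seven steps, three of them inductions, and uses exact sequences among the terms that are quoted from another paper.

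One can also pass to the truncation filtration in the derived category by Deligne's décalage [D, §§1.3–1.4]. The work then lies in identifying all the proper terms with those of the new filtration.

### What is new

The theorem is Künzer's; the contribution is the proof, which has two steps.

1. The inequalities defining a proper term say that a homotopy shifting the filtration by one step acts trivially on it (Lemma 1).
2. A morphism of Cartan–Eilenberg resolutions over a quasi-isomorphism has an inverse up to such homotopies. It is obtained from a finite geometric series (Lemma 2).

The inverse is allowed to be a filtered map of total complexes rather than a map of double complexes. This removes the need for a factorization. The proof uses no exact or derived categories, no computation of $E_2$, no exact sequences among the terms, and no induction on pages or indices. It does not even use $E_{r+1}\cong H(E_r)$. Its inputs are the three textbook facts (F1)–(F3) below.

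The techniques have classical sources. Homotopies that shift a filtration, and their effect on the classical pages, are in [CE, XV.3.1]. Correcting a homotopy by a geometric series is the basic device of homological perturbation theory; VandeBogert [V] applies that theory to Cartan–Eilenberg resolutions. Lemma 2 is akin to the conservativity of Bondarko's weight complex functor [B, Theorem 3.3.1]. Cirici and Guillén [CG, §2.4] obtain a similar conclusion from décalage and filtered derived categories, for complexes whose differential vanishes on the associated graded. Cartan–Eilenberg resolutions generally do not have this property. None of these results is used here.

The proof of the theorem is complete in §3. As a supplement, §4 shortens the proof of Künzer's second comparison theorem.

## 2. Definitions and statement

Complexes are cochain complexes, and maps are composed from right to left. We use elements in abelian categories, as the Freyd–Mitchell embedding permits.

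### Double complexes

A double complex $P$ has anticommuting differentials $d$ and $\partial$ of bidegrees $(0,1)$ and $(1,0)$. (In [K] they commute. Multiplying both by $(-1)^p$ on $P^{p,*}$ gives our convention and his total complex.) All our double complexes are bounded below in both indices.

Row $p$ is the complex $(P^{p,*},d)$. We write $H_dP$ for the cohomology of the rows, with the differential induced by $\partial$. The letter $P$ also denotes the total complex, with differential $D=d+\partial$. It is filtered by
$$P_\sigma=\bigoplus_{p\ge-\sigma}P^{p,*},\qquad \sigma\in\mathbb Z\cup\{\pm\infty\}.$$
Adding an integer to $\pm\infty$ leaves it unchanged. A map is *filtered* if it sends $P_\sigma$ into $P'_\sigma$ for every $\sigma$. It has *level one* if it sends $P_\sigma$ into $P'_{\sigma+1}$ for every $\sigma$.

### The proper spectral sequence

The proper spectral sequence $\dot E(P)$ is a diagram whose terms are the images of the following maps, where $n\in\mathbb Z$ and $\alpha+1\le\beta\le\gamma$:
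$$H^n(P_\gamma/P_\alpha)\to H^n(P_\delta/P_\beta),\quad[z]\mapsto[z],\qquad\text{for }\gamma+1\le\delta;\tag{I}$$
$$H^n(P_\gamma/P_\alpha)\to H^{n+1}(P_\beta/P_\varepsilon),\quad[z]\mapsto[Dz],\qquad\text{for }\varepsilon\le\alpha.\tag{II}$$
Its arrows are induced by inclusions, projections and connecting maps. So a filtered chain map induces a morphism of these diagrams, additively and functorially. Such a morphism is an isomorphism if it is one on every term.

This is the definition of [K, §§3.2–3.6] written out. There these terms are called $\mathrm E(\delta/\beta/\!/\gamma/\alpha)^{+n}$, with $\delta=\varepsilon^{+1}$ in case (II). Each of Künzer's proper indices is a shift of one with $-\infty\le\alpha\le\gamma\le\infty$, so (I) and (II) exhaust them.

For example, $E_r^{p,q}$ for $2\le r\le\infty$ is (I) with $n=p+q$ and
$$(\alpha,\beta,\gamma,\delta)=(-p-r,\,-p-1,\,-p,\,-p+r-1).$$
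The abutment and its filtration are (I) with $\alpha=\beta=-\infty$ and $\delta=\infty$.

### Resolutions

Let $K$ be a complex in nonnegative degrees in an abelian category with enough injectives. A *Cartan–Eilenberg resolution*, or CE-resolution, of $K$ is a first-quadrant double complex $J$ with a chain map $K\to J^{0,*}$ satisfying the following condition. In column $q$, the entries, the $d$-boundaries, the $d$-cycles and the $d$-cohomology form injective resolutions of $K^q$, $B^qK$, $Z^qK$ and $H^qK$, respectively.

Because the boundaries and cycles are injective, each row is *split*:
$$J^{p,q}\cong B^{p,q}\oplus H^{p,q}\oplus B^{p,q+1}.$$
Here $d$ kills the first two summands and identifies the third with the first summand of $J^{p,q+1}$.

We use three standard facts.

* **(F1)** CE-resolutions exist, and every chain map lifts to a morphism between any given CE-resolutions of its source and target [CE, XVII.1.2].
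* **(F2)** A bounded-below exact complex of injectives is contractible. (It splits, starting from the lowest degree.)
* **(F3)** Let $P$ be a first-quadrant double complex. If a chain map $K\to P^{0,*}$ makes each column $P^{*,q}$ a resolution of $K^q$, then the map from $K$ to the total complex is a quasi-isomorphism. The same holds with rows and columns exchanged [W, 2.7.3].

Let $\Phi$ and $G$ be composable left exact functors. A resolution $A$ of $X$ is *$(\Phi,G)$-acyclic* if each $A^j$ is acyclic for $\Phi$ and for $G\Phi$, and each $\Phi A^j$ is acyclic for $G$. The *proper Grothendieck spectral sequence* is
$$\dot E^{\rm Gr}_{\Phi,G}(X)=\dot E(GJ),$$
where $J$ is a CE-resolution of $\Phi A$. Its independence of the choices will also follow from our proof.

**Theorem A** (Künzer [K, §5.1]). *Let $\mathcal A,\mathcal A',\mathcal B,\mathcal C$ be abelian categories, the first three with enough injectives. Let $F:\mathcal A\times\mathcal A'\to\mathcal B$ be biadditive and $G:\mathcal B\to\mathcal C$ additive. Let $X\in\mathcal A$ and $X'\in\mathcal A'$. Assume:*

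1. *$F(-,X')$, $F(X,-)$ and $G$ are left exact.*
2. *$X$ has an $(F(-,X'),G)$-acyclic resolution $A$, and $X'$ has an $(F(X,-),G)$-acyclic resolution $A'$.*
3. *For every $j\ge0$, the augmentations $F(X,A'^j)\to F(A,A'^j)$ and $F(A^j,X')\to F(A^j,A')$ are quasi-isomorphisms.*

*Then $\dot E^{\rm Gr}_{F(X,-),G}(X')\cong\dot E^{\rm Gr}_{F(-,X'),G}(X)$.*

## 3. The proof

**Lemma 1.** *Let $\varphi:P\to P'$ be a filtered chain map. If $\varphi=Dh+hD$ with $h$ of level one, then $\dot E(\varphi)=0$.*

*Proof.* An element of a term (I) or (II) is represented by some $z\in P_\gamma$ with $Dz\in P_\alpha$. We have
$$\varphi z=hDz+D(hz),\qquad hDz\in P'_{\alpha+1}\subseteq P'_\beta,\qquad hz\in P'_{\gamma+1}.$$
In case (I), $hz\in P'_\delta$, so $\varphi z$ is a boundary in $P'_\delta/P'_\beta$. In case (II), $D\varphi z=D(hDz)$ is a boundary in $P'_\beta/P'_\varepsilon$. ∎

**Lemma 2.** *Let $f:J\to J'$ be a morphism of CE-resolutions over a quasi-isomorphism $K\to K'$. There are a filtered chain map $g:J'\to J$ of total complexes and maps $a,b$ of level one such that*
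$$gf-1=Da+aD,\qquad 1-fg=Db+bD.\tag{1}$$

*Proof.* Form the cone $C$ of $f$ in the $\partial$-direction:
$$C^{p,q}=J^{p+1,q}\oplus J'^{p,q},\qquad d(x,y)=(-dx,\,dy),\qquad\partial(x,y)=(-\partial x,\,fx+\partial y).\tag{2}$$
We construct a contraction of $C$ of level one.

Put $L=H_dC$, with differential $\bar\partial$. Its column $q$ is the cone of a map of injective resolutions over the isomorphism $H^qK\to H^qK'$. So it is a bounded-below exact complex of injectives. By (F2) there is $t$ of bidegree $(-1,0)$ with $\bar\partial t+t\bar\partial=1$.

The rows of $C$ are split, being sums of split rows. Let $i:L\to C$ and $\pi:C\to L$ be the inclusion and projection of the cohomology summands. The splitting also gives $\rho$ of bidegree $(0,-1)$, and
$$di=0,\qquad\pi d=0,\qquad\pi i=1,\qquad\pi\partial i=\bar\partial,\qquad d\rho+\rho d=1-i\pi.$$
Set
$$k=it\pi,\qquad v=1-\partial k-k\partial,\qquad s=\rho v+i\pi v\rho.$$
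Since $dk=kd=0$, the map $v$ commutes with $d$. Also $\pi vi=1-\bar\partial t-t\bar\partial=0$. Hence
$$ds+sd=(1-i\pi)v+i\pi v(1-i\pi)=v.$$
It follows that
$$D(k+s)+(k+s)D=1+N,\qquad\text{where }N=\partial s+s\partial.$$

The map $N$ has bidegree $(1,-1)$, so it is filtered, and nilpotent in each total degree. Thus $1+N$ has the filtered inverse $1-N+N^2-\cdots$. By the last display, $1+N$ commutes with $D$. Therefore
$$h=(1+N)^{-1}(k+s)$$
has level one and satisfies $Dh+hD=1$.

On $C^n=J^{n+1}\oplus J'^n$, write
$$D_C=\begin{pmatrix}-D&0\\ f&D\end{pmatrix},\qquad h=\begin{pmatrix}a&g\\ *&b\end{pmatrix}.$$
The upper right entry of $D_Ch+hD_C=1$ says $gD=Dg$, and the diagonal entries are (1). Finally, $C^n_\sigma=J^{n+1}_{\sigma-1}\oplus J'^n_\sigma$ and $h(C_\sigma)\subseteq C_{\sigma+1}$. So $g$ is filtered, and $a,b$ have level one. ∎

**Corollary 3.** *For $f$ as in Lemma 2 and any additive functor $G$ to an abelian category, $\dot E(Gf):\dot E(GJ)\to\dot E(GJ')$ is an isomorphism.*

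*Proof.* In each total degree, the maps of Lemma 2 are finite matrices, and the filtration conditions say that certain entries vanish. So $G$ preserves these conditions, the identities (1), and $gD=Dg$. By Lemma 1, $\dot E(Gg)$ is inverse to $\dot E(Gf)$. ∎

**Proof of Theorem A.** By hypothesis 3 and (F3), the augmentations
$$F(X,A')\longrightarrow\operatorname{Tot}F(A,A')\longleftarrow F(A,X')$$
are quasi-isomorphisms. By (F1), lift them to morphisms of CE-resolutions $J'\to J''\leftarrow J$. Corollary 3 gives
$$\dot E^{\rm Gr}_{F(X,-),G}(X')=\dot E(GJ')\ \xrightarrow{\ \sim\ }\ \dot E(GJ'')\ \xleftarrow{\ \sim\ }\ \dot E(GJ)=\dot E^{\rm Gr}_{F(-,X'),G}(X).\qquad∎$$

**Independence of choices.** Corollary 3, applied to a lift of the identity, shows that $\dot E^{\rm Gr}_{\Phi,G}(X)$ does not depend on the CE-resolution, up to isomorphism. Next, any $\Phi$-acyclic resolution $A$ of $X$ maps to a fixed injective resolution $I$ over $1_X$. The cone is a bounded-below exact complex of $\Phi$-acyclic objects. Its cycle objects are acyclic by dimension shifting, so it stays exact under $\Phi$. Thus $\Phi A\to\Phi I$ is a quasi-isomorphism, and Corollary 3 gives independence of $A$.

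## 4. Supplement: the second comparison

This section is not needed for Theorem A. Künzer deduces his second comparison theorem from the following criterion, whose proof in [K] rests on the seven-step argument mentioned in §1. The cone (2) gives a direct proof.

**Lemma 4.** *Let $f:P\to Q$ be a morphism of first-quadrant double complexes in an abelian category. If $H_df$ is a quasi-isomorphism in every column, then $\dot E(f)$ is an isomorphism.*

*Proof.* For a pair $x=(\alpha,\gamma)$ with $\alpha\le\gamma$, write $P(x)=P_\gamma/P_\alpha$ and $x\pm1=(\alpha\pm1,\gamma\pm1)$. Form the cone $C$ as in (2). By hypothesis, $H_dC$ is exact.

We claim that $H^nC(x)\to H^nC(x+1)$ is zero. Let $z\in C^n_\gamma$ with $Dz\in C_\alpha$. If $z\notin C_{\alpha+1}$, take the least integer $\sigma$ with $z\in C_\sigma$, so that $\alpha+2\le\sigma\le\gamma$. Since $Dz\in C_{\sigma-2}$, the component $z_0$ of $z$ in row $-\sigma$ represents a cycle of $H_dC$. Hence
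$$z_0=\partial u+dw,\qquad du=0,$$
with $u$ in row $-\sigma-1$ and $w$ in row $-\sigma$. Then $u+w\in C_{\gamma+1}$ and $z-D(u+w)\in C_{\sigma-1}$. Finitely many such subtractions bring $z$ into $C_{\alpha+1}$. This proves the claim.

Now $C(x)$ is the cone of $P(x-1)\to Q(x)$. Map the exact sequence
$$H^{n-1}C(x)\to H^nP(x-1)\to H^nQ(x)\to H^nC(x)$$
to the one for $x+1$. The two outer maps vanish by the claim. So, for all $x$ and $n$:

* (i) every class in $H^nQ(x)$ has the same image in $H^nQ(x+1)$ as some class in $H^nP(x)$;
* (ii) a class in $H^nP(x-1)$ that vanishes in $H^nQ(x)$ also vanishes in $H^nP(x)$.

Write a map (I) or (II) as $H^nP(x)\to H^mP(y)$. The inequalities on its indices show that it factors naturally through $H^nP(x+1)$, and also through $H^mP(y-1)$. By the first factorization and (i), $f$ is surjective on the corresponding term. By the second factorization and (ii) for $y$, it is injective. ∎

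**Theorem B** (Künzer [K, §6.1]). *Let $\mathcal A,\mathcal B',\mathcal B,\mathcal C$ be abelian categories, the first two with enough injectives. Let $F:\mathcal A\to\mathcal B'$ be left exact and $G:\mathcal B\times\mathcal B'\to\mathcal C$ biadditive. Let $X\in\mathcal A$ and $Y\in\mathcal B$, with $G(Y,-)$ left exact. Let $A$ be an $(F,G(Y,-))$-acyclic resolution of $X$, and $B$ a resolution of $Y$. Assume that every $G(B^j,-)$ is exact, and that $G(-,I)$ is exact for every injective $I$. Then*
$$\dot E^{\rm Gr}_{F,G(Y,-)}(X)\cong\dot E(G(B,FA)),$$
*where the degree in $B$ indexes the rows.*

*Proof.* We follow Künzer's reduction. Let $J$ be a CE-resolution of $K=FA$, and put $Q^{*,q}=\operatorname{Tot}G(B,J^{*,q})$, with the usual signs. The augmentations give morphisms of double complexes
$$G(B,K)\longrightarrow Q\longleftarrow G(Y,J).$$
Let $I$ be column $q$ of $H_dJ$, an injective resolution of $H^qK$. The functors $G(B^j,-)$ are exact and the rows of $J$ are split. So applying $H_d$ gives, in column $q$,
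$$G(B,H^qK)\longrightarrow\operatorname{Tot}G(B,I)\longleftarrow G(Y,I).$$
Both maps are quasi-isomorphisms, by (F3) and the two exactness hypotheses. Apply Lemma 4. ∎
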